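\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Null}{null}
\DeclareMathOperator{\Area}{Area}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short construction of Allen-Cahn solutions]{A short construction of Allen-Cahn solutions near minimal hypersurfaces that are nondegenerate up to isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

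\begin{document}

\begin{abstract}
Caju and Gaspar showed that a separating minimal hypersurface of a closed manifold, all of whose Jacobi fields come from Killing fields, is the limit interface of Allen-Cahn solutions with the same Morse index and nullity. We give a short proof of this theorem, in every dimension and for $C^3$ potentials, from textbook elliptic estimates. One compactness statement for the linearized operator replaces both the infinite dimensional Lyapunov-Schmidt reduction and the index theorems for limit interfaces.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Consider, on a closed Riemannian manifold $(M^{n+1},g)$, the \emph{Allen-Cahn equation}
\begin{equation}\label{AC}
\e^2\Delta u-W'(u)=0,
\end{equation}
where $\e>0$ is small and $W$ is an even double-well potential of class $C^3$. It is the Euler-Lagrange equation of
\[
E_\e(u)=\int_M\Big(\frac\e2|\nabla u|^2+\frac{W(u)}{\e}\Big).
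\]
The \emph{Morse index} $m(u)$ of a solution is the number of negative eigenvalues of $-\Delta+\e^{-2}W''(u)$, and its \emph{nullity} $n(u)$ is the dimension of the kernel. As $\e\to0$, solutions of bounded energy concentrate on generalized minimal hypersurfaces \cite{Modica,HT}. This paper is about the converse.

Let $\Gamma\subset M$ be a minimal hypersurface which \emph{separates} $M$: it is the zero set of a smooth function having $0$ as a regular value. Write $M_+$ and $M_-$ for the sets where this function is positive and negative, and $\nu$ for the unit normal pointing into $M_+$. The \emph{Jacobi operator} is
\[
J_\Gamma=\Delta_\Gamma+V,\qquad V=|A_\Gamma|^2+\Ric(\nu,\nu).
\]
We denote by $\ind(J_\Gamma)$ the number of negative eigenvalues of $-J_\Gamma$, and by $\Null(J_\Gamma)$ the dimension of the space $K=\ker J_\Gamma$ of \emph{Jacobi fields}.

When $K=0$, Pacard and Ritor\'e \cite{PR} constructed solutions of \eqref{AC} concentrating on $\Gamma$, and Pacard \cite{PA} later streamlined the construction. In a symmetric manifold $K$ is rarely trivial, because it contains $\langle X,\nu\rangle$ for every Killing field $X$. Caju and Gaspar showed that such Jacobi fields do no harm. Our purpose is to give a simpler proof of their theorem.

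\begin{theorem}[{\cite[Theorem 1.1]{CG}}]\label{main}
Let $\Gamma$ be a separating minimal hypersurface of a closed Riemannian manifold $M$. Assume that every Jacobi field of $\Gamma$ equals $\langle X,\nu\rangle$ for some Killing field $X$ of $M$. Then, for all sufficiently small $\e>0$, equation \eqref{AC} has a solution $u_\e$ with
\[
m(u_\e)=\ind(J_\Gamma)\qquad\text{and}\qquad n(u_\e)=\Null(J_\Gamma).
\]
As $\e\to0$, these solutions tend to $\pm1$ uniformly on compact subsets of $M_\pm$, and
\[
E_\e(u_\e)\to2\sigma\Area(\Gamma),\qquad\text{where}\quad\sigma=\int_{-1}^1\sqrt{W(s)/2}\,ds.
\]
\end{theorem}

\begin{remark}
The factor $2\sigma$ is printed as $1/(2\sigma)$ in \cite{CG}. This is a slip of normalization: replacing $(W,\e)$ by $(4W,2\e)$ leaves \eqref{AC} unchanged and doubles both the energy and $\sigma$.
\end{remark}

The proof in \cite{CG} follows the reduction of \cite{PA}. There \eqref{AC} becomes a coupled system for an inner correction, an outer correction and a displacement of $\Gamma$, which is solved in scaled H\"older spaces using linear and nonlinear estimates quoted from \cite{PA}. The index and nullity are then deduced from the general theorems on limit interfaces of Gaspar \cite{Gaspar} (see also \cite{Hiesmayr}) and of Chodosh and Mantoulidis \cite{CM}.

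For $K=0$, De Philippis and Pigati \cite{DP} found a variational proof of existence; see also \cite{Silva}. It extends to codimension two, but it relies on geometric measure theory and on the convergence of the parabolic equation to Brakke flow, and it does not give the index and nullity. Examples of Mantoulidis \cite{Mantoulidis} and of Chen and Gaspar \cite{ChenGaspar} show that the hypothesis of Theorem \ref{main} cannot be weakened to integrability of the Jacobi fields.

Here is an outline of our argument. We fix an explicit approximate solution $U$ and never move its interface. Let $L$ be the linearized operator at $U$, let $w$ be the derivative of the one-dimensional profile, and let $\Pi v$ be the function on $\Gamma$ obtained by averaging $v$ against $w$ along normal geodesics. The maximum principle and Harnack's inequality give
\[
\|v\|_{L^\infty}\le C\big(\|\Pi v\|_{L^\infty}+\e^2\|Lv\|_{L^\infty}\big).
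\]
One integration by parts then shows that bounded families $v$, with $Lv$ under mild control, are uniformly close to $aw$ along a subsequence, for a function $a$ on $\Gamma$, and that $\Pi Lv\to-J_\Gamma a$. This is Proposition \ref{compact}, and we use it twice. It gives a uniform inverse for $L$ modulo $K$, so that $u_\e$ comes from a contraction in one unknown whose only nonlinear term is the Taylor remainder of $W'$. Applied to eigenfunctions, it gives the index and nullity. There is no gluing, no linear theory on $\Gamma\times\R$ and no use of varifolds, and no result on the Allen-Cahn equation is quoted.

Several ingredients are borrowed. The corrector $\eta$ in \eqref{eta} is that of del Pino, Kowalczyk and Wei \cite{PKW}. The use of Killing fields to remove the Lagrange multiplier and to bound the nullity from below comes from \cite{PKW,CG}. Correcting an accurate approximation by inverting the whole linearized operator is a classical scheme, see for instance \cite{NS}. Treating $\Pi v$ separately is the idea behind the reductions of \cite{PR,PA}, and a norm for this component also appears in \cite{BPG}. The touching argument in Lemma \ref{touch} is in the spirit of the sliding method \cite{BN}. Spectral statements like Proposition \ref{spectrum} go back to \cite{Chen,dMS,AFS}; see also \cite{Kowalczyk,PKW,CM}. Our contribution is the short route to Proposition \ref{compact} and the derivation of the whole theorem from it.

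Section \ref{pre} fixes notation and states the elliptic estimates we use. Section \ref{linear} treats $U$ and $L$, and Section \ref{proof} proves Theorem \ref{main}. Section \ref{final} locates the nodal set.

\section{Preliminaries}\label{pre}

Throughout, $\e$ is small and $\|\cdot\|$ is the supremum norm, on $M$ or on $\Gamma$. Constants $C,c>0$ do not depend on $\e$. The symbols $O$ and $o$ are uniform in the space variables.

\subsection{Fermi coordinates}
For small $\tau>0$, the map $(y,z)\mapsto\exp_y(z\nu(y))$ identifies $\Gamma\times[-\tau,\tau]$ with a neighborhood $\cN$ of $\Gamma$. There $g=g_z+dz^2$, and the volume element is $\rho(y,z)\,dz\,dy$, where $dy$ is that of $\Gamma$. We have $\Delta z=\partial_z\log\rho$, and this vanishes on $\Gamma$ by minimality. The Riccati equation $\partial_z\Delta z=-|\nabla^2z|^2-\Ric(\partial_z,\partial_z)$ therefore gives
\begin{equation}\label{fermi}
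\rho=1+O(z^2),\qquad -\Delta z=Vz+Bz^2+B_1z^3+O(z^4)
\end{equation}
for some $B,B_1\in C^\infty(\Gamma)$. Functions on $\Gamma$ are extended to $\cN$ independently of $z$. For such a function $b$ we have $\Delta b=\Delta_{g_z}b$.

\subsection{The potential and the heteroclinic solution}
We assume that $W\in C^3(\R)$ is even and nonnegative, vanishes only at $\pm1$, and satisfies $W''(1)=\gamma^2$ with $\gamma>0$. Let $\psi$ solve $\psi'=\sqrt{2W(\psi)}$ with $\psi(0)=0$. Then $\psi\in C^4(\R)$ is odd and increases from $-1$ to $1$, and
\[
\psi''=W'(\psi),\qquad\psi'''=W''(\psi)\psi',\qquad\int_\R\psi'^2\,dt=2\sigma.
\]
Since $\sqrt{2W(s)}=\gamma(1-s)+O((1-s)^2)$ as $s\uparrow1$, both $\psi'$ and $1-|\psi|$ lie between $ce^{-\gamma|t|}$ and $Ce^{-\gamma|t|}$. The derivatives of $\psi$ of orders two to four are $O(e^{-\gamma|t|})$. Set
\begin{equation}\label{eta}
\eta(t)=-\psi'(t)\int_0^t\frac1{\psi'(r)^2}\int_r^\infty s\,\psi'(s)^2\,ds\,dr,
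\qquad\text{so that}\qquad\eta''-W''(\psi)\eta=t\psi'.
\end{equation}
The inner integral is even in $r$. Hence $\eta\in C^3(\R)$ is odd, and $\eta,\eta',\eta''$ are $O((1+t^2)e^{-\gamma|t|})$. From $(\psi'')''-W''(\psi)\psi''=W'''(\psi)\psi'^2$ and integration by parts we get $\int W'''(\psi)\psi'^2\eta=\int t\psi'\psi''=-\sigma$. Thus
\begin{equation}\label{identity}
\int_\R\big(t\psi''+W'''(\psi)\eta\psi'\big)\psi'\,dt=-2\sigma.
\end{equation}

\subsection{Elliptic estimates}
We use three standard estimates. The first two are interior estimates on balls of radius comparable to $\e$, rescaled to unit size.
\begin{enumerate}
\item[(E1)] \cite[Theorem 8.32]{GT} If $v\in C^2(M)$, then $\e\|\nabla v\|\le C(\|v\|+\e^2\|\Delta v\|)$.
\item[(E2)] \cite[Theorems 8.17 and 8.18]{GT} Fix $r,A>0$. If $\phi\in C^2(M)$ is nonnegative and $-\e^2\Delta\phi+q\phi=f$ with $\|q\|\le A$, then $\phi\le C_{r,A}(\phi(x)+\|f\|)$ on the ball of radius $r\e$ about any $x\in M$.
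\item[(E3)] \cite[Theorem 8.24]{GT} There is $\alpha\in(0,1)$ such that every weak solution $a\in C^1(\Gamma)$ of $\Delta_\Gamma a=f+\Div_\Gamma F$ satisfies $\|a\|_{C^{0,\alpha}}\le C(\|a\|+\|f\|+\|F\|)$.
\end{enumerate}

\section{A compactness property of the linearized operator}\label{linear}

This section makes no assumption on the Jacobi fields of $\Gamma$.

\subsection{Approximate solutions}
Let $P$ be the orthogonal projection of $L^2(\Gamma)$ onto $K$, and let $\kappa=\frac1{2\sigma}\int t^2\psi'^2\,dt$. By the Fredholm alternative we can fix $h\in C^\infty(\Gamma)$ with
\begin{equation}\label{h}
k_0:=J_\Gamma h+\kappa B\in K.
\end{equation}
Fix also a smooth cutoff $0\le\chi(z)\le1$, supported in $(-\tau,\tau)$ and equal to $1$ for $|z|\le\tau/2$. Define
\[
t=\frac z\e-\e h(y),\qquad w=\chi\,\psi'(t),\qquad
U=\chi\,\big(\psi(t)+\e^2V\eta(t)\big)\pm(1-\chi)\quad\text{on }\overline{M_\pm}.
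\]
Then $w,U\in C^3(M)$, with $w=0$ and $U=\pm1$ outside $\cN$. Write
\[
S(u)=-\Delta u+\e^{-2}W'(u),\qquad L=-\Delta+\e^{-2}W''(U).
\]
For a large fixed $T$, the set $\cC=\{|t|\le T\}\subset\cN$ satisfies
\begin{equation}\label{core}
w\ge c\quad\text{on }\cC,\qquad W''(U)\ge\gamma^2/2\quad\text{on }M\setminus\cC.
\end{equation}

For $v\in C^0(M)$ define a function on $\Gamma$ by
\[
\Pi v(y)=\frac1{2\sigma\e}\int_{-\tau}^\tau v\,w\,\rho\,dz=\frac1{2\sigma}\int v\,w\,\rho\,dt.
\]
Clearly $\|\Pi v\|\le C\|v\|$, and for $b\in C^0(\Gamma)$ we have $\Pi(bw)=b\,\Pi w$ and
\begin{equation}\label{adjoint}
\int_Mb\,w\,v=2\sigma\e\int_\Gamma b\,\Pi v.
\end{equation}
Extend $\chi^2\rho$ by zero to all $z\in\R$. By \eqref{fermi}, $|\chi^2\rho-1|\le Cz^2\le C\e^2(1+t^2)$. So for a fixed bounded continuous function $f(y,t)$,
\begin{equation}\label{average}
\Pi(\chi f)=\frac1{2\sigma}\int_\R f(y,t)\psi'(t)\,dt+O(\e^2).
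\end{equation}
In particular $\Pi w=1+O(\e^2)$.

\begin{lemma}\label{expand}
\textup{(i)} We have $S(U)=\e k_0w+f_0$, where $\|f_0\|=O(\e)$ and $\|\Pi f_0\|=o(\e^2)$.

\textup{(ii)} Fix $b\in C^\infty(\Gamma)$. Then $L(bw)$ is supported in $\cN$ and $|L(bw)|\le C_b\,e^{-\gamma|t|/2}$. If $a\in C^0(\Gamma)$ and $v=v_\e\in C^0(M)$ satisfy $\|v-aw\|\to0$, then
\[
\frac1{2\sigma\e}\int_Mv\,L(bw)\to-\int_\Gamma a\,J_\Gamma b.
\]
\end{lemma}

\begin{proof}
We prove the expansions \eqref{SU} and \eqref{Lbw} below. On the part of $\cN$ where $\chi\ne1$ we have $|t|\ge c/\e$, so all their terms are $O(\e^3e^{-\gamma|t|/2})$. It therefore suffices to compute where $\chi=1$. Substituting $z=\e t+\e^2h$ in \eqref{fermi} and in the Taylor expansion of $\Delta_{g_z}h$ gives
\begin{gather*}
-\Delta t=Vt+\e(J_\Gamma h+Bt^2)+\e^2(B_1t^3+B_2t)+O\big(\e^3(1+t^4)\big),\\
|\nabla t|^2=\e^{-2}+\e^2|\nabla_\Gamma h|^2+O\big(\e^3(1+|t|)\big)
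\end{gather*}
for some $B_2\in C^\infty(\Gamma)$. For fixed $b\in C^\infty(\Gamma)$ we also have $\langle\nabla b,\nabla t\rangle=O(\e)$ and $\Delta b=\Delta_\Gamma b+O(\e(1+|t|))$.

(i) By the chain rule, and by Taylor's formula for $W'\in C^2$,
\begin{align*}
\Delta U&=(\psi'+\e^2V\eta')\Delta t+(\psi''+\e^2V\eta'')|\nabla t|^2+\e^2\eta\,\Delta V+2\e^2\eta'\langle\nabla V,\nabla t\rangle,\\
\e^{-2}W'(U)&=\e^{-2}\psi''+VW''(\psi)\eta+\tfrac12\e^2V^2W'''(\psi)\eta^2+o(\e^2).
\end{align*}
In $S(U)$ the terms of order $\e^{-2}$ cancel, and so do those of order $1$, by \eqref{eta}. What remains is
\begin{equation}\label{SU}
S(U)=\e\chi\,(J_\Gamma h+Bt^2)\psi'+\e^2\chi R+o(\e^2),
\end{equation}
where
\[
R(y,t)=(B_1t^3+B_2t)\psi'+V^2t\eta'-|\nabla_\Gamma h|^2\psi''-\eta\,\Delta_\Gamma V+\tfrac12V^2W'''(\psi)\eta^2.
\]
The function $R$ is bounded and odd in $t$. Hence $\|S(U)\|=O(\e)$, and \eqref{average} and \eqref{h} give $\Pi S(U)=\e k_0+o(\e^2)$. Since $\Pi(\e k_0w)=\e k_0+O(\e^3)$, this proves (i).

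(ii) In the same way,
\begin{align*}
\Delta(b\psi')&=\psi'\Delta b+2\psi''\langle\nabla b,\nabla t\rangle+b\psi''\Delta t+b\psi'''|\nabla t|^2,\\
\e^{-2}W''(U)&=\e^{-2}W''(\psi)+VW'''(\psi)\eta+o(1),
\end{align*}
so that
\begin{equation}\label{Lbw}
L(bw)=-\psi'\Delta_\Gamma b+Vb\,\big(t\psi''+W'''(\psi)\eta\psi'\big)+o(1)\,e^{-\gamma|t|/2}.
\end{equation}
This gives the bound. The limit follows from \eqref{identity} and dominated convergence in the variables $(y,t)$.
\end{proof}

\subsection{An estimate in the supremum norm}

\begin{lemma}\label{touch}
For small $\e$ and all $v\in C^2(M)$ we have $\|v\|\le C\big(\|\Pi v\|+\e^2\|Lv\|\big)$.
\end{lemma}

\begin{proof}
Otherwise there are, along a sequence $\e\to0$, functions $v$ with $\|v\|=1$ such that $\|\Pi v\|\to0$ and $\delta:=\e(1+\|Lv\|)^{1/2}\to0$. Let $s\ge c$ be the maximum of $|v|/(w+\delta)$, attained at a point $x$. Changing the sign of $v$ if necessary, the function
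\[
\phi=w+\delta-v/s
\]
vanishes at $x$ and satisfies $0\le\phi\le2(w+\delta)\le C$. Since $\|Lw\|\le C$ by Lemma \ref{expand}(ii),
\begin{equation}\label{phi}
\e^2L\phi=\delta\,W''(U)+O(\delta^2).
\end{equation}
At the minimum point $x$ we have $L\phi=-\Delta\phi\le0$, so $W''(U(x))\le C\delta$. By \eqref{core}, $x\in\cC$. Let $y\in\Gamma$ be its foot point.

By \eqref{phi} and (E2), for each fixed $r$ we have $\phi\le C_r\delta$ on the ball of radius $r\e$ about $x$. Thus, on the normal geodesic through $y$, the function $\phi$ is bounded and tends to $0$ locally uniformly in $t$. Dominated convergence gives $\Pi\phi(y)\to0$. But $\Pi\phi=\Pi w+O(\delta)-\Pi v/s\to1$ uniformly, a contradiction.
\end{proof}

\subsection{The Jacobi operator as a limit}

\begin{proposition}\label{compact}
Suppose that, along a sequence $\e\to0$, the functions $v=v_\e\in C^2(M)$ satisfy
\[
\|v\|+\|\Pi Lv\|\le C\qquad\text{and}\qquad\e^2\|Lv\|\to0.
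\]
Then there is $a\in C^0(\Gamma)$ such that, along a subsequence,
\[
\|\Pi v-a\|\to0,\qquad\|v-aw\|\to0,\qquad\Pi Lv\to-J_\Gamma a\quad\text{as distributions}.
\]
\end{proposition}

\begin{proof}
For $b\in C^\infty(\Gamma)$, \eqref{adjoint} and Green's formula give
\[
2\sigma\e\int_\Gamma b\,\Pi Lv=\int_Mb\,v\,Lw+\int_M\langle w\nabla v-v\nabla w,\nabla b\rangle.
\]
In other words $\Pi Lv=f-\Div_\Gamma F$ weakly, where
\[
f=\frac1{2\sigma}\int v\,(Lw)\,\rho\,dt,\qquad
F^i=\frac1{2\sigma}\int g_z^{il}\,(w\,\partial_lv-v\,\partial_lw)\,\rho\,dt.
\]
Here $\partial_l$ are coordinate derivatives along $\Gamma$, taken at fixed $z$. Compare $F$ with
\[
(\nabla_\Gamma\Pi v)^i=\frac1{2\sigma}\int g_0^{il}\,\big(w\rho\,\partial_lv+v\,\partial_l(w\rho)\big)\,dt.
\]
The functions $w$, $Lw$, $\partial_lw$ and $\partial_l(w\rho)$ are $O(e^{-\gamma|t|/2})$. Moreover $\|\nabla v\|\le C/\e$ by (E1), so
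\[
|(g_z^{il}-g_0^{il})\,\partial_lv|\le C|z|/\e\le C(1+|t|).
\]
Hence $f$ and $\nabla_\Gamma\Pi v-F$ are uniformly bounded. Applying (E3) to
\[
\Delta_\Gamma\Pi v=(f-\Pi Lv)+\Div_\Gamma(\nabla_\Gamma\Pi v-F),
\]
we find that $\Pi v$ is bounded in $C^{0,\alpha}(\Gamma)$. So a subsequence converges uniformly to some $a$.

For $b\in C^\infty(\Gamma)$, Lemma \ref{touch} applied to $v-bw$ gives $\limsup\|v-bw\|\le C\|a-b\|$, with $C$ independent of $b$. Letting $b\to a$ uniformly, we get $\|v-aw\|\to0$. Finally, \eqref{adjoint}, the symmetry of $L$ and Lemma \ref{expand}(ii) give
\[
\int_\Gamma b\,\Pi Lv=\frac1{2\sigma\e}\int_Mv\,L(bw)\to-\int_\Gamma a\,J_\Gamma b.\qedhere
\]
\end{proof}

The operator $-J_\Gamma+P$ is injective, so we modify $L$ by the corresponding term of finite rank. Put
\[
\tilde Lv=Lv+(P\Pi v)\,w,\qquad\|v\|_*=\|v\|+\e\|\nabla v\|.
\]

\begin{corollary}\label{inverse}
For small $\e$ the operator $\tilde L:C^{2,\alpha}(M)\to C^{0,\alpha}(M)$ is invertible, and
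\[
\|\tilde L^{-1}f\|_*\le C_0\big(\|\Pi f\|+\e^2\|f\|\big)
\]
with $C_0$ independent of $\e$.
\end{corollary}

\begin{proof}
As a compact perturbation of $1-\Delta$, the operator $\tilde L$ is Fredholm of index zero. So it suffices to rule out a sequence $\e\to0$ with $\|v\|_*=1$ and $\|\Pi\tilde Lv\|+\e^2\|\tilde Lv\|\to0$. Proposition \ref{compact} applies to such a sequence. Passing to the limit in $\Pi\tilde Lv=\Pi Lv+(P\Pi v)\Pi w$ gives $-J_\Gamma a+Pa=0$. Hence $a$ is smooth, and $a=0$. Thus $\|v\|\to0$, and $\|v\|_*\to0$ by (E1), a contradiction.
\end{proof}

\section{Proof of Theorem \texorpdfstring{\ref{main}}{1.1}}\label{proof}

\subsection{A fixed-point problem}
Write $S(U+v)=S(U)+Lv+Q(v)$, where
\[
Q(v)=\e^{-2}\big(W'(U+v)-W'(U)-W''(U)v\big).
\]
Since $W\in C^3$, we have $\|Q(v_1)-Q(v_2)\|\le C\e^{-2}r\|v_1-v_2\|$ whenever $\|v_1\|,\|v_2\|\le r\le1$. For $v\in C^1(M)$ the function $f_0+Q(v)$ is of class $C^1$, so we may define
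\[
\Phi(v)=-\tilde L^{-1}\big(f_0+Q(v)\big),\qquad r=2C_0\big(\|\Pi f_0\|+\e^2\|f_0\|\big).
\]
By Lemma \ref{expand}(i), $r=o(\e^2)$. By Corollary \ref{inverse}, $\|\Phi(0)\|_*\le r/2$, and on the ball $\{\|v\|_*\le r\}$ of $C^1(M)$ the map $\Phi$ has Lipschitz constant at most $C\e^{-2}r=o(1)$. So $\Phi$ is a contraction of this ball. Its fixed point $v$ lies in $C^{2,\alpha}(M)$, and $u=u_\e:=U+v$ satisfies
\begin{equation}\label{projected}
S(u)=kw\quad\text{with}\quad k=\e k_0-P\Pi v\in K,\qquad\|u-U\|_*=o(\e^2).
\end{equation}

It follows that $u=\psi(t)+O(\e^2)$ on $\cN$, that $u=\pm1+O(\e^2)$ on $M_\pm\setminus\cN$, and that
\begin{equation}\label{gradient}
\e\nabla u=w\nabla z+O(\e^2)\quad\text{on }M.
\end{equation}
In particular $u\to\pm1$ uniformly on compact subsets of $M_\pm$. Since $W(\psi)=\psi'^2/2$, we also have $\frac12\e^2|\nabla u|^2+W(u)=w^2+O(\e^2)$. By \eqref{adjoint},
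\[
E_\e(u)=2\sigma\int_\Gamma\Pi w+O(\e)\to2\sigma\Area(\Gamma).
\]

\subsection{Existence of solutions of \texorpdfstring{\eqref{AC}}{(1.1)}}
We now use the hypothesis on $K$, as in \cite{PKW,CG}. Choose a linear map $b\mapsto X_b$ from $K$ to the Killing fields of $M$ such that $\langle X_b,\nu\rangle=b$. As $K$ has finite dimension, $\|b\|$ and $\|X_b\|_{C^1}$ are at most $C\|b\|_{L^2}$. On $\cN$ we have $\langle X_b,\nabla z\rangle=b+O(|z|\,\|b\|_{L^2})$ and $zw=O(\e)$. So \eqref{gradient} gives $\e\langle X_b,\nabla u\rangle=bw+O(\e\|b\|_{L^2})$, and by \eqref{adjoint}
\begin{equation}\label{pairing}
\int_Mb\,w\,\langle X_b,\nabla u\rangle=\big(2\sigma+O(\e)\big)\int_\Gamma b^2\qquad\text{uniformly in }b\in K.
\end{equation}
Composing $u$ with the flow of $X_k$ does not change its energy. Differentiating along this flow and using \eqref{projected}, we get
\[
0=\int_MS(u)\,\langle X_k,\nabla u\rangle=\int_Mk\,w\,\langle X_k,\nabla u\rangle.
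\]
By \eqref{pairing}, $k=0$ for small $\e$. Thus $u$ solves \eqref{AC}.

\subsection{Index and nullity}
Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $L$ and $\mu_1\le\mu_2\le\cdots$ those of $-J_\Gamma$, repeated according to multiplicity.

\begin{proposition}\label{spectrum}
For each $j$ we have $\lambda_j\to\mu_j$ as $\e\to0$.
\end{proposition}

\begin{proof}
By Lemma \ref{expand}(ii) and \eqref{adjoint}, for $b\in C^\infty(\Gamma)$,
\[
\frac1{2\sigma\e}\int_Mbw\,L(bw)\to-\int_\Gamma b\,J_\Gamma b,\qquad\frac1{2\sigma\e}\int_M(bw)^2\to\int_\Gamma b^2.
\]
Let $b$ range over the span of the first $j$ eigenfunctions of $-J_\Gamma$. The min-max principle gives $\limsup\lambda_j\le\mu_j$.

For the opposite inequality consider $\bar w=w+\Lambda\e^2>0$, which satisfies $L\bar w=Lw+\Lambda W''(U)$. By \eqref{core} and $\|Lw\|\le C$, we can fix $\Lambda$ so large that
\begin{equation}\label{barrier}
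L\bar w\ge1\quad\text{on }M\setminus\cC,\qquad L\bar w\ge-C\ \text{ and }\ \bar w\ge c\quad\text{on }\cC.
\end{equation}
Thus $L\bar w\ge-C\bar w$ on $M$. Integrating against a nonnegative first eigenfunction of $L$ shows that $\lambda_1\ge-C$.

Given any sequence $\e\to0$, we may therefore pass to a subsequence along which $\lambda_i\to\lambda_i^*\in\R$ for all $i\le j$. Let $v_1,\dots,v_j$ be corresponding $L^2$-orthogonal eigenfunctions, normalized by $\|v_i\|=1$. Then $\|Lv_i\|\le C$, so Proposition \ref{compact} applies. Along a further subsequence, $\Pi v_i\to a_i$ and $v_i-a_iw\to0$ uniformly, with $-J_\Gamma a_i=\lambda_i^*a_i$. The normalization forces $a_i\ne0$.

It remains to see that the $a_i$ are orthogonal. By \eqref{barrier}, for a large constant $C_1$ the functions $C_1\bar w\pm v_i$ are nonnegative on $\cC$ and satisfy $L(C_1\bar w\pm v_i)\ge0$ outside $\cC$, where $W''(U)>0$. So they have no negative minimum. Hence $|v_i|\le C_1\bar w$ and $\int_M|v_i|\le C\e$. For $i\ne l$ this gives
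\[
0=\frac1{2\sigma\e}\int_Mv_iv_l=\frac1{2\sigma\e}\int_Mv_i\,a_lw+o(1)=\int_\Gamma a_l\,\Pi v_i+o(1)\to\int_\Gamma a_ia_l.
\]
Thus $-J_\Gamma$ has $j$ orthogonal eigenfunctions with eigenvalues at most $\lambda_j^*$, and $\mu_j\le\lambda_j^*$.
\end{proof}

By \eqref{projected}, the potentials of $L$ and of $L_u=-\Delta+\e^{-2}W''(u)$ differ by $o(1)$ uniformly. So the $j$-th eigenvalue of $L_u$ also tends to $\mu_j$, and for small $\e$
\begin{equation}\label{count}
m(u)\ge\ind(J_\Gamma),\qquad m(u)+n(u)\le\ind(J_\Gamma)+\Null(J_\Gamma).
\end{equation}
By elliptic regularity $u\in C^3(M)$. Differentiating \eqref{AC} along the flow of $X_b$ shows that $\langle X_b,\nabla u\rangle\in\ker L_u$ for every $b\in K$. The linear map $b\mapsto\langle X_b,\nabla u\rangle$ is injective by \eqref{pairing}, so $n(u)\ge\Null(J_\Gamma)$. With \eqref{count} this gives $m(u)=\ind(J_\Gamma)$ and $n(u)=\Null(J_\Gamma)$. Theorem \ref{main} is proved.\qed

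\section{An application and concluding remarks}\label{final}

\subsection{Nodal sets}
The construction also locates the nodal set, without any regularity theory for level sets.

\begin{corollary}
For small $\e$, the set $u_\e^{-1}(0)$ is a normal graph $\{z=\zeta_\e(y)\}$ over $\Gamma$, with $\zeta_\e=\e^2h+o(\e^3)$ and $\|\nabla_\Gamma\zeta_\e\|=O(\e^2)$.
\end{corollary}

\begin{proof}
By \eqref{projected}, the zeros of $u$ lie in $\{|t|\le1\}$, where $\e\partial_zu\ge c$ by \eqref{gradient}. Since $\psi(0)=\eta(0)=0$, we have $u=o(\e^2)$ on $\{t=0\}$. So each normal geodesic segment contains exactly one zero, at $t=o(\e^2)$. The gradient bound follows from \eqref{gradient} and the implicit function theorem.
\end{proof}

\subsection{Final remarks}
Killing fields were used only to show that $k=0$ and that $n(u)\ge\Null(J_\Gamma)$. In particular, \eqref{projected} and Proposition \ref{spectrum} hold for every separating minimal hypersurface. When $K=0$ those two steps are empty, and the argument proves the theorem of Pacard and Ritor\'e for minimal hypersurfaces of closed manifolds, together with the nondegeneracy and the Morse index of the solutions.

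\end{document}
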